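\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Shift}{Shift}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Generic Splitting Varieties, Canonical Dimension and $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
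We prove that every class in the Kato-Milne cohomology group $\H^{n+1}_{p^m}(F)$ of a field $F$ of characteristic $p$ has a smooth, geometrically integral generic splitting variety, for all $p$ and all $m,n\geq 1$. The proof rests on an explicit system of additive equations which is solvable exactly when a given sum of symbols vanishes in $\H^{n+1}_p(F)$. When $m=1$ and $F$ has $p$-rank $r\geq n$, the variety is a torsor under a unipotent group of dimension $(p^r-1)\binom{r-1}{n-1}$, and we show that this number is the largest canonical dimension of a class over a field of $p$-rank $r$. We also bound the symbol length of sums of symbols of lower exponent, and give a lower bound for the dimension of generic splitting varieties in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Given a field $F$ and a cohomology class $\alpha$ over $F$, a field $L\supseteq F$ is said to split $\alpha$ when $\alpha_L=0$. A generic splitting variety of $\alpha$ is a variety $X$ over $F$ such that, for every field $L\supseteq F$, we have $X(L)\neq\emptyset$ if and only if $L$ splits $\alpha$. One speaks of a $p$-generic splitting variety if instead $L$ splits $\alpha$ exactly when $X$ has a point over a finite extension of $L$ of degree prime to $p$. The canonical dimension $\cdim(\alpha)$ is the least $d$ such that every splitting field of $\alpha$ contains one of transcendence degree at most $d$ over $F$. The canonical $p$-dimension $\cdim(\alpha;p)$ is defined in the same way, except that the given splitting field may first be enlarged by a finite extension of degree prime to $p$. Passing to residue fields of points, one sees that $\cdim(\alpha;p)\leq\cdim(\alpha)\leq\dim X$ if $X$ is generic, and that $\cdim(\alpha;p)\leq \dim X$ if $X$ is $p$-generic. Background on these invariants can be found in \cite{Mer}.

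The model example is the Severi-Brauer variety of a Brauer class \cite{Ami}. Krashen \cite{Kra} constructed generic splitting varieties for all classes of degree $2$ with coefficients in a group of multiplicative type. In higher degree the classical constructions concern single symbols: Pfister quadrics, the Merkurjev-Suslin varieties in degree $3$, and Rost's norm varieties, which are $p$-generic in characteristic zero \cite{SJ,KM13}. The existence problem for arbitrary classes is discussed in \cite[Section 2]{Kra} and in \cite{DF}. In the latter paper Demarche and Florence treat finite coefficients of order invertible in $F$, and obtain a countable family of varieties which together detect splitting over infinite fields; they reduce the family to one variety in degree $2$. For $p$-primary coefficients in characteristic $p$, the groups in question are the Kato-Milne groups $\H^{n+1}_{p^m}(F)$. Here a single symbol with $m=1$ is known to vanish if and only if a certain equation of degree $p$ has a solution, by work of Arason and Baeza \cite{AB} completed by Chapman, Krashen and McKinnie \cite[Lemma 1.2]{CKM}.

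Our main result (Theorem \ref{Main}) settles the existence problem for Kato-Milne cohomology: for all $p$ and all $m,n\geq 1$, every class in $\H^{n+1}_{p^m}(F)$ has a smooth, geometrically integral generic splitting variety. The main step (Theorem \ref{Criterion}) shows that the vanishing of a sum of symbols in $\H^{n+1}_p(F)$ can always be explained by differential forms built from the slots of these symbols alone. For $m=1$ the dimension we obtain is optimal: the largest canonical dimension of a class in $\H^{n+1}_p$ over a field of $p$-rank $r\geq n$ is exactly $(p^r-1)\binom{r-1}{n-1}$ (Theorem \ref{Sharp}). We also extend the symbol length bounds of \cite{CKM} to arbitrary sums of symbols (Theorem \ref{Length}). We do not address the existence problem for coefficients prime to the characteristic, but the appendix carries our lower bound over to characteristic zero.

\section{Preliminaries}

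Throughout, $p$ is a prime and $m,n\geq 1$. Outside the appendix all fields have characteristic $p$, and $R$ denotes a commutative $\Fp$-algebra. We write $W_m(R)$ for the ring of Witt vectors of length $m$, $[c]=(c,0,\dots,0)$ for the Teichm\"uller representative of $c$, and $V$ for the Verschiebung. The map raising every component to the $p$th power is denoted by $\Phi$.

The group $\H^{n+1}_{p^m}(L)$ of a field $L$ is the quotient of $W_m(L)\otimes (L^\times)^{\otimes n}$ by the subgroup generated by the elements
\begin{itemize}
\item $(\Phi(w)-w)\otimes b_1\otimes\dots\otimes b_n$,
\item $V^i[b_1]\otimes b_1\otimes\dots\otimes b_n$ with $0\leq i<m$, and
\item $w\otimes b_1\otimes\dots\otimes b_n$ with two of the $b_i$ equal.
\end{itemize}
The class of $w\otimes b_1\otimes\dots\otimes b_n$ is a symbol, and we call $b_1,\dots,b_n$ its slots. A symbol is multilinear and alternating in its slots. The symbol length of a class is the least number of symbols whose sum it is. Applying $V$ to the Witt vector defines a map $\Shift$, and keeping only its first component defines a map $\Exp$. Both commute with field extensions.

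\begin{thm}[{\cite[Theorem 2.31]{AJO}, see also \cite{Izh}}]\label{Exact}
For every field $L$ and $m\geq 2$ there is an exact sequence
$$0\longrightarrow \H^{n+1}_{p^{m-1}}(L)\xrightarrow{\ \Shift\ }\H^{n+1}_{p^m}(L)\xrightarrow{\ \Exp\ }\H^{n+1}_p(L)\longrightarrow 0.$$
\end{thm}

For $m=1$ we use the description by absolute differential forms (see \cite{Kato,Izh}). There is an additive map
$$\wp:\Omega^n_L\to\Omega^n_L/d\Omega^{n-1}_L,\qquad u\dlog c_1\wedge\dots\wedge\dlog c_n\mapsto (u^p-u)\dlog c_1\wedge\dots\wedge\dlog c_n,$$
and $u\otimes c_1\otimes\dots\otimes c_n\mapsto u\dlog c_1\wedge\dots\wedge\dlog c_n$ identifies $\H^{n+1}_p(L)$ with its cokernel. A sum of forms $\dlog c_1\wedge\dots\wedge\dlog c_n$ is called logarithmic. Such forms lie in the kernel of $\wp$.

Elements $b_1,\dots,b_s$ of $L$ are $p$-independent if the monomials $b_1^{e_1}\cdots b_s^{e_s}$ with $0\leq e_i<p$ are linearly independent over $L^p$. They form a $p$-basis if these monomials also span $L$, and then $s$ is the $p$-rank of $L$. Both properties survive finite separable extensions. Given a $p$-basis, the forms $\dlog b_S=\dlog b_{i_1}\wedge\dots\wedge\dlog b_{i_n}$, for $S=\{i_1<\dots<i_n\}\subseteq\{1,\dots,s\}$, are a basis of $\Omega^n_L$. We order the sets $S$ lexicographically, and let $\Omega^n_{L,<S}$ and $\Omega^n_{L,\leq S}$ be the $L$-spans of the forms $\dlog b_T$ with $T<S$ and $T\leq S$ respectively. The following is Kato's lemma.

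\begin{lem}[{\cite[Lemma 2]{Kato}, see also \cite[Section 9.6]{GS}}]\label{KatoLemma}
Let $L$ be a finitely generated extension of $\Fp$ with a fixed $p$-basis. Suppose that $u\in L$ satisfies
$$(u^p-u)\dlog b_S\in\Omega^n_{L,<S}+d\Omega^{n-1}_L.$$
Then over some finite extension $L'/L$ of degree prime to $p$, the form $u\dlog b_S$ is the sum of a logarithmic form and an element of $\Omega^n_{L',<S}$.
\end{lem}

\section{Vanishing of Sums of Symbols}

Fix $r\geq n$ and let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\Z^r$. For a commutative ring $A$ put $\Lambda^j(A)=A\otimes\bigwedge^j\Z^r$. It has the basis $\varepsilon_I=\varepsilon_{i_1}\wedge\dots\wedge\varepsilon_{i_j}$, where $I=\{i_1<\dots<i_j\}\subseteq\{1,\dots,r\}$. Given a field $L$, a tuple $b\in(L^\times)^r$ and $a=\sum a_I\varepsilon_I\in\Lambda^n(W_m(L))$, we write
$$\langle a,b\rangle=\sum_{|I|=n}a_I\otimes b_I\in\H^{n+1}_{p^m}(L),\qquad\text{where } b_I=b_{i_1}\otimes\dots\otimes b_{i_n}.$$
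These are precisely the sums of symbols whose slots are among $b_1,\dots,b_r$. In particular, every sum of $\ell$ symbols has this form with $r=n\ell$. For $e=\sum e_i\varepsilon_i\in\Z^r$ put $b^e=\prod b_i^{e_i}$. Then for $w\in W_m(L)$ and $|J|=n-1$,
\begin{equation}\label{slot}
\langle w\, e\wedge\varepsilon_J,b\rangle=w\otimes b^e\otimes b_J.
\end{equation}

For a nonzero vector $e$ with entries in $\{0,\dots,p-1\}$, let $\mu(e)$ be the largest $i$ with $e_i\neq 0$. Let $\cP$ be the set of pairs $(e,J)$ in which $e\in\{0,\dots,p-1\}^r$ is nonzero and $J$ is a subset of $\{1,\dots,r\}\setminus\{\mu(e)\}$ of size $n-1$. Its cardinality is
$$N(r)=(p^r-1)\binom{r-1}{n-1}.$$
The vector $e$ and the $\varepsilon_i$ with $i\neq\mu(e)$ form a basis of $\Fp^r$. Hence, for fixed $e$, the elements $e\wedge\varepsilon_J$ with $(e,J)\in\cP$ form a basis of $e\wedge\Lambda^{n-1}(\Fp)$. For $b\in(R^\times)^r$ we define an $\Fp$-linear map
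$$P_b:\Lambda^n(R)\times R^{\cP}\to\Lambda^n(R),\qquad P_b(x,y)=\Phi(x)-x+\sum_{(e,J)\in\cP}b^e\,y_{e,J}^p\; e\wedge\varepsilon_J,$$
where $\Phi$ raises every coefficient to the $p$th power. Over a field $L$ its image is
\begin{equation}\label{image}
G_b(L)=(\Phi-1)\Lambda^n(L)+\sum_{e\in\Z^r}b^e\, e\wedge\Lambda^{n-1}(L^p),
\end{equation}
because the summand indexed by $e$ depends only on $e$ modulo $p$. We shall prove that $\langle a,b\rangle$ vanishes in $\H^{n+1}_p(L)$ if and only if $a\in G_b(L)$.

Suppose first that $b_1,\dots,b_r$ extend to a finite $p$-basis $b_1,\dots,b_s$ of $L$. We then write $\varepsilon_i$ for $\dlog b_i$, for all $i\leq s$. This makes $\Lambda^n(L)$ the subspace of $\Omega^n_L$ spanned by the $\varepsilon_I$ with $I\subseteq\{1,\dots,r\}$. We extend $\Phi$ to $\Omega^n_L$ coefficientwise, so that $\wp(\eta)$ is the class of $\Phi(\eta)-\eta$.

\begin{lem}\label{Projection}
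In this situation there is an additive map $\sigma:\Omega^n_L\to\Omega^n_L$ such that
\begin{enumerate}
\item[(a)] $\sigma(d\Omega^{n-1}_L)=0$, and $\omega-\sigma(\omega)\in d\Omega^{n-1}_L$ for all $\omega$;
\item[(b)] $\sigma$ preserves $\Lambda^n(L)$ and each of the spaces $\Omega^n_{L,\leq S}$.
\end{enumerate}
Moreover, $\Lambda^n(L)\cap d\Omega^{n-1}_L\subseteq G_b(L)$.
\end{lem}

\begin{proof}
Every form can be written uniquely as $\omega=\sum_e b^e\omega_e$, where $e$ runs over $\{0,\dots,p-1\}^s$ and the coefficients of $\omega_e$ lie in $L^p$. We have $d(b^e\omega_e)=b^e\,e\wedge\omega_e$.

Let $\sigma_0$ be the identity. For $e\neq0$ and $\mu=\mu(e)$, let $\sigma_e$ be the endomorphism of the exterior $L^p$-algebra on $\varepsilon_1,\dots,\varepsilon_s$ which fixes $\varepsilon_i$ for $i\neq\mu$ and sends $\varepsilon_\mu$ to
$$\varepsilon_\mu-e_\mu^{-1}e=-e_\mu^{-1}\sum_{i<\mu}e_i\varepsilon_i.$$
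Put $\sigma(\omega)=\sum_e b^e\sigma_e(\omega_e)$. Since $\sigma_e(e)=0$, the map $\sigma$ kills exact forms. Write $\omega_e=\omega_e'+\varepsilon_\mu\wedge\omega_e''$, where $\omega_e'$ and $\omega_e''$ do not involve $\varepsilon_\mu$. Then
\begin{equation}\label{difference}
\omega_e-\sigma_e(\omega_e)=e_\mu^{-1}\,e\wedge\omega_e'',
\end{equation}
and (a) follows. The form $\sigma_e(\varepsilon_T)$ is either $\varepsilon_T$ or a combination of forms $\varepsilon_{T'}$, with $T'$ obtained from $T$ by lowering one element. This gives (b).

Finally, let $\omega\in\Lambda^n(L)$ be exact. Then $\sigma(\omega)=0$, so $\omega_0=0$, and $\omega_e=e_\mu^{-1}e\wedge\omega_e''$ for $e\neq0$ by \eqref{difference}. If $\mu(e)>r$ then $\omega_e''=0$, because $\omega$ does not involve $\varepsilon_\mu$. If $\mu(e)\leq r$ then $e\in\Z^r$ and $\omega_e''\in\Lambda^{n-1}(L^p)$. Therefore $\omega\in G_b(L)$ by \eqref{image}.
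\end{proof}

\begin{prop}\label{Independent}
Let $b_1,\dots,b_r$ be $p$-independent elements of a field $L$, and let $a\in\Lambda^n(L)$. If $\langle a,b\rangle=0$ in $\H^{n+1}_p(L)$, then $a\in G_b(L)$.
\end{prop}

\begin{proof}
The class already vanishes over a finitely generated subfield containing the entries of $a$ and $b$, and $b$ is $p$-independent in that subfield. So we may assume that $L$ is finitely generated over $\Fp$, and extend $b$ to a finite $p$-basis.

We are also free to replace $L$ by a finite extension $L'$ of degree prime to $p$. Indeed, $L'/L$ is separable, so its trace commutes with taking $p$th powers. If $P_b(x,y)=a$ over $L'$, then $P_b(\Tr x,\Tr y)=[L':L]\,a$, and so $a\in G_b(L)$.

By assumption there is a form $\eta\in\Omega^n_L$ with
\begin{equation}\label{eta}
a\equiv\Phi(\eta)-\eta\pmod{d\Omega^{n-1}_L}.
\end{equation}
Write $\eta=\eta'+\eta''$, where $\eta'\in\Lambda^n(L)$ and $\eta''$ is a combination of the $\varepsilon_T$ with $T\not\subseteq\{1,\dots,r\}$. Suppose that $\eta''\neq0$, and let $u\varepsilon_S$ be its nonzero term with $S$ largest. Put $a'=a-\Phi(\eta')+\eta'\in\Lambda^n(L)$. Then $a'$ and $\Phi(\eta'')-\eta''$ differ by an exact form, and Lemma \ref{Projection} gives
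$$\sigma(\Phi(\eta'')-\eta'')=\sigma(a')\in\Omega^n_{L,\leq S}\cap\Lambda^n(L)\subseteq\Omega^n_{L,<S}.$$
The last inclusion holds because $S\not\subseteq\{1,\dots,r\}$. By Lemma \ref{Projection}(a), the form $\Phi(\eta'')-\eta''$ lies in $\Omega^n_{L,<S}+d\Omega^{n-1}_L$, and hence so does $(u^p-u)\varepsilon_S$.

By Lemma \ref{KatoLemma}, after an extension of degree prime to $p$ there is a logarithmic form $\lambda$ with $u\varepsilon_S-\lambda\in\Omega^n_{L,<S}$. Replacing $\eta$ by $\eta-\lambda$ preserves \eqref{eta}, and the new $\eta''$ lies in $\Omega^n_{L,<S}$. There are only finitely many sets $S$, so after finitely many steps we reach $\eta\in\Lambda^n(L)$. At that point $a-\Phi(\eta)+\eta$ belongs to $\Lambda^n(L)\cap d\Omega^{n-1}_L$, which is contained in $G_b(L)$ by Lemma \ref{Projection}. Thus $a\in G_b(L)$.
\end{proof}

The slots of a class may become $p$-dependent over a splitting field, so we need the same criterion for arbitrary $b$.

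\begin{thm}\label{Criterion}
Let $L$ be a field of characteristic $p$, $b\in(L^\times)^r$ and $a\in\Lambda^n(L)$. Then $\langle a,b\rangle=0$ in $\H^{n+1}_p(L)$ if and only if the equation $P_b(x,y)=a$ has a solution over $L$.
\end{thm}

\begin{proof}
Clearly $\langle\Phi(x)-x,b\rangle=0$. By \eqref{slot}, the class $\langle b^ey^p\,e\wedge\varepsilon_J,b\rangle$ is represented by the exact form $d(b^ey^p\dlog b_J)$. Hence $\langle a,b\rangle=0$ for all $a\in G_b(L)$.

Conversely, suppose that $\langle a,b\rangle=0$. The description \eqref{image} is compatible with permuting the $b_i$. So we may assume that $b_1,\dots,b_\rho$ are $p$-independent, for some $0\leq\rho\leq r$, and that the remaining $b_i$ lie in $E=L^p[b_1,\dots,b_\rho]$. Consider the ring $B=L^p[t_1^{\pm1},\dots,t_r^{\pm1}]$ and the surjection $\pi:B\to E$ of $L^p$-algebras with $\pi(t_i)=b_i$. Define $L^p$-linear maps
$$\delta:\Lambda^j(B)\to\Lambda^{j+1}(B),\qquad \delta(t^e\varepsilon_J)=t^e\,e\wedge\varepsilon_J.$$
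They satisfy $\delta(f\xi)=\delta(f)\wedge\xi+f\delta(\xi)$ for $f\in B$, and $\pi\delta(\Lambda^{n-1}(B))\subseteq G_b(L)$ by \eqref{image}.

For $i>\rho$ choose $g_i\in L^p[t_1,\dots,t_\rho]$ with $\pi(g_i)=b_i$, and put $f_i=t_i-g_i$ and $v_i=\pi\delta(f_i)$. Then $v_i-b_i\varepsilon_i$ is an $E$-linear combination of $\varepsilon_1,\dots,\varepsilon_\rho$. Therefore $\varepsilon_1,\dots,\varepsilon_\rho,v_{\rho+1},\dots,v_r$ is a basis of $E^r$. Since $\pi(f_i)=0$, we have
$$v_i\wedge\pi(\xi)=\pi\delta(f_i\xi)\in G_b(L)\qquad\text{for all }\xi\in\Lambda^{n-1}(B).$$
It follows that every element of $\Lambda^n(E)$ is congruent modulo $G_b(L)$ to one involving only $\varepsilon_1,\dots,\varepsilon_\rho$.

Now $a\equiv\Phi(a)$ modulo $G_b(L)$, and $\Phi(a)\in\Lambda^n(E)$. So $a$ is congruent to some $a'$ involving only $\varepsilon_1,\dots,\varepsilon_\rho$, and $\langle a',b\rangle=0$ by the first paragraph. If $\rho<n$ then $a'=0$. Otherwise Proposition \ref{Independent} gives $a'\in G_{(b_1,\dots,b_\rho)}(L)\subseteq G_b(L)$. In both cases $a\in G_b(L)$.
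\end{proof}

\begin{rem}
For $r=n$, Theorem \ref{Criterion} is the criterion of \cite{AB} and \cite[Lemma 1.2]{CKM} for a single symbol. Another close relative is Sobiech's computation \cite{Sob} of the kernel of $\H^{n+1}_p$ under purely inseparable extensions, which also relies on Kato's lemma. Applied to the extension $L/L^p(b_1,\dots,b_r)$, it gives a second route to Proposition \ref{Independent}.
\end{rem}

\section{Generic Splitting Varieties}

For $a\in\Lambda^n(R)$ and $b\in(R^\times)^r$, let $X_{a,b}$ be the affine $R$-scheme given by the equation $P_b(x,y)=a$, and put $U_b=X_{0,b}$. Since $P_b$ is additive, $U_b$ is a subgroup scheme of a vector group.

\begin{prop}\label{Torsor}
The scheme $X_{a,b}$ is smooth over $R$ and is a torsor under $U_b$. The geometric fibers of $U_b$ are isomorphic to $\mathbb{G}_a^{N(r)}$, and so those of $X_{a,b}$ are affine spaces of dimension $N(r)$.
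\end{prop}

\begin{proof}
The equations have the shape $x_I^p-x_I=h_I(y)$ with $h_I\in R[y]$. Hence the projection to the $y$-coordinates is a finite \'etale cover of $\mathbb{A}^{N(r)}_R$, and $X_{a,b}$ is smooth and surjective over $\Spec R$. Two solutions differ by a unique point of $U_b$, so $X_{a,b}$ is a torsor.

Now let $R=k$ be an algebraically closed field, and choose $\beta_i\in k$ with $\beta_i^p=b_i$. The linear map $T(y)=\sum\beta^ey_{e,J}\,e\wedge\varepsilon_J$ is onto $\Lambda^n(k)$, as one sees from the pairs $(\varepsilon_i,I\setminus\{i\})$ with $i\in I$. In the coordinates $u=x+T(y)$ and $y$, the equation of $U_b$ reads $T(y)=u-\Phi(u)$. Thus $U_b$ is isomorphic to the vector group $\Lambda^n(k)\times\ker T$, which has dimension $N(r)$.
\end{proof}

Together with Theorem \ref{Criterion}, this solves the problem for $m=1$. For larger $m$ we lower the exponent one step at a time, at the price of new slots. The next lemma adapts a computation from the proof of \cite[Theorem 3.2]{CKM}. We write $\bar a\in\Lambda^n(R)$ for the vector of first components of $a\in\Lambda^n(W_m(R))$.

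\begin{lem}\label{Lowering}
Let $m\geq2$, $b\in(R^\times)^r$ and $a\in\Lambda^n(W_m(R))$. Suppose that
$$\bar a=\Phi(x)-x+\sum_{\nu=1}^q b^{e_\nu}w_\nu^p\;e_\nu\wedge\varepsilon_{J_\nu}$$
with $x\in\Lambda^n(R)$, $(e_\nu,J_\nu)\in\cP$ and $w_\nu\in R^\times$. Then there is $a'\in\Lambda^n(W_{m-1}(R))$ such that, for every homomorphism from $R$ to a field $L$, we have in $\H^{n+1}_{p^m}(L)$
$$\langle a,b\rangle=\Shift\Big(\langle a',b\rangle-\sum_{\nu=1}^q[b^{e_\nu}w_\nu^p]\otimes w_\nu\otimes b_{J_\nu}\Big).$$
\end{lem}

\begin{proof}
Put $c_\nu=b^{e_\nu}w_\nu^p$. The coefficients of
$$a-\sum_I([x_I^p]-[x_I])\varepsilon_I-\sum_\nu[c_\nu]\,e_\nu\wedge\varepsilon_{J_\nu}$$
have first component zero, so this element is $V(a')$ for some $a'\in\Lambda^n(W_{m-1}(R))$. The first sum contributes nothing to $\langle a,b\rangle$. By \eqref{slot}, a term of the second sum contributes $[c]\otimes b^e\otimes b_J$, where we have dropped the index $\nu$. The relation $[c]\otimes c\otimes b_J=0$ and the identity $p[c]=V[c^p]$ give
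$$[c]\otimes b^e\otimes b_J=-p[c]\otimes w\otimes b_J=-\Shift([c^p]\otimes w\otimes b_J)=-\Shift([c]\otimes w\otimes b_J).$$
Summing over $\nu$ proves the formula.
\end{proof}

Define integers $D_m(r)$ by $D_1(r)=N(r)$ and $D_m(r)=2N(r)+D_{m-1}(r+2N(r))$.

\begin{prop}\label{Family}
Let $b\in(R^\times)^r$ and $a\in\Lambda^n(W_m(R))$. There is a smooth affine $R$-scheme $X$ of relative dimension $D_m(r)$, with geometrically integral fibers, which has the following property. For every homomorphism from $R$ to an infinite field $L$, the class $\langle a,b\rangle$ vanishes in $\H^{n+1}_{p^m}(L)$ if and only if $X\times_RL$ has an $L$-point.
\end{prop}

\begin{proof}
We use induction on $m$, for all $R$ and $r$ at once. For $m=1$ take $X=X_{a,b}$.

Let $m\geq2$. Let $Y=\Spec R_1$ be the $R$-scheme of triples $(x,z,z')$ such that $P_b(x,z+z')=\bar a$ and all coordinates $z_{e,J}$, $z'_{e,J}$ are invertible. It is an open subscheme of $X_{\bar a,b}\times\mathbb{A}^{N(r)}$ which meets every fiber. By Proposition \ref{Torsor}, it is smooth over $R$ with geometrically integral fibers of dimension $2N(r)$.

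Over $R_1$ we have $(z_{e,J}+z'_{e,J})^p=z_{e,J}^p+(z'_{e,J})^p$, so Lemma \ref{Lowering} applies with the $w_\nu$ running over the coordinates of $z$ and $z'$. Put $b^*=(b,z,z')$, a tuple of $r+2N(r)$ units of $R_1$. The lemma provides a vector $a^*$ with coefficients in $W_{m-1}(R_1)$ such that
\begin{equation}\label{shifted}
\langle a,b\rangle=\Shift\langle a^*,b^*\rangle
\end{equation}
under every homomorphism from $R_1$ to a field. Let $X\to Y$ be the scheme attached to $(a^*,b^*)$ by the induction hypothesis. Then $X$ is smooth and affine over $R$, of relative dimension $D_m(r)$. A geometric fiber of $X$ over $R$ maps onto the corresponding fiber of $Y$, which is irreducible, by an open map with irreducible fibers. So it is irreducible, and being smooth it is integral.

Fix a homomorphism from $R$ to an infinite field $L$. An $L$-point of $X$ gives an $L$-point of $Y$ at which $\langle a^*,b^*\rangle=0$, and then $\langle a,b\rangle=0$ by \eqref{shifted}. Conversely, suppose that $\langle a,b\rangle=0$ over $L$. Applying $\Exp$ gives $\langle\bar a,b\rangle=0$, so $P_b(x,y)=\bar a$ has a solution over $L$ by Theorem \ref{Criterion}. Since $L$ is infinite, each $y_{e,J}$ is a sum of two nonzero elements, and we obtain an $L$-point of $Y$. At this point $\langle a^*,b^*\rangle=0$, by \eqref{shifted} and the injectivity of $\Shift$ (Theorem \ref{Exact}). By the induction hypothesis the point lifts to $X$.
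\end{proof}

\begin{thm}\label{Main}
Let $F$ be a field of characteristic $p$, and let $m,n\geq1$. Every class $\alpha\in\H^{n+1}_{p^m}(F)$ has a smooth, affine, geometrically integral generic splitting variety. If $\alpha=\langle a,b\rangle$ with $b\in(F^\times)^r$, the variety can be chosen of dimension at most $D_m(r)$. For $m=1$ one can take the $U_b$-torsor $X_{a,b}$, of dimension $(p^r-1)\binom{r-1}{n-1}$.
\end{thm}

\begin{proof}
Every class can be written as $\langle a,b\rangle$ for some $r\geq n$. The case $m=1$ follows from Theorem \ref{Criterion} and Proposition \ref{Torsor}. For general $m$ and infinite $F$, apply Proposition \ref{Family} with $R=F$. If $F$ is finite, every slot is a $p^m$th power, so $\alpha=0$ and $\Spec F$ is a generic splitting variety.
\end{proof}

\begin{rem}
In Proposition \ref{Family} one may take for $R$ the ring generated over $\Fp$ by the entries of $\ell$ symbols, regarded as indeterminates, and by the inverses of their slots. It follows that for fixed $p,m,n,\ell$ there is one finite system of polynomial equations over $\Fp$ whose solvability decides whether a sum of $\ell$ symbols vanishes in $\H^{n+1}_{p^m}(L)$, for all infinite fields $L$ simultaneously.
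\end{rem}

\section{Canonical Dimension and $p$-rank}

Chapman and McKinnie showed in \cite[Lemma 3.3]{CM} that if $b_1,\dots,b_r$ is a $p$-basis of $F$, then every class in $\H^{n+1}_{p^m}(F)$ has the form $\langle a,b\rangle$. Combining this with Theorem \ref{Main} gives a bound which depends only on the field.

\begin{cor}\label{Upper}
If $F$ has finite $p$-rank $r\geq n$, then every $\alpha\in\H^{n+1}_{p^m}(F)$ has a generic splitting variety of dimension at most $D_m(r)$. In particular, $\cdim(\alpha)\leq N(r)$ when $m=1$.
\end{cor}

We now show that the bound for $m=1$ is attained. The following lemma is an instance of the familiar boundedness of the points of a wound unipotent group (cf.\ \cite{Oes} and \cite[Chapter 10]{BLR}).

\begin{lem}\label{Integral}
Let $L$ be a field with a valuation $v$ and residue field $\kappa$. Let $b_1,\dots,b_r$ be units of $v$ whose residues are $p$-independent in $\kappa$. Then every point of $U_b(L)$ has integral coordinates.
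\end{lem}

\begin{proof}
Suppose that $P_b(x,y)=0$ and that a coordinate $c$ of $(x,y)$ of least value has $v(c)<0$. Let $(\xi,\upsilon)\neq0$ be the residue of $(x,y)/c$. Divide the equation by $c^p$ and reduce. The term $x/c^p$ has residue zero, so over $\kappa$ we get
$$\Phi(\xi)+\sum_{(e,J)\in\cP}b^e\,\upsilon_{e,J}^p\;e\wedge\varepsilon_J=0.$$
By $p$-independence, $\Phi(\xi)=0$ and $\sum_J\upsilon_{e,J}^p\,e\wedge\varepsilon_J=0$ for each $e$. For fixed $e$ the elements $e\wedge\varepsilon_J$ are linearly independent. Hence $(\xi,\upsilon)=0$, a contradiction.
\end{proof}

\begin{prop}\label{Generic}
Let $F=k(a,b)$ be the rational function field over a field $k$ in the indeterminates $b_1,\dots,b_r$ and $a_I$, $|I|=n$. Put $\alpha=\langle a,b\rangle\in\H^{n+1}_p(F)$ and $X=X_{a,b}$. Let $L'/F(X)$ be a finite extension of degree prime to $p$, and let $F\subseteq K\subseteq L'$ be a splitting field of $\alpha$. Then $\trdeg_FK\geq N(r)$. Consequently $\cdim(\alpha;p)=\cdim(\alpha)=N(r)$.
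\end{prop}

\begin{proof}
Put $F_0=k(b)$ and $M=\binom rn$. The field $F(X)$ is the rational function field over $F_0$ in the $M+N(r)$ coordinates of $z=(x,y)$, and $F$ is embedded in it by $a=P_b(z)$. Let $v=-\deg$ be the valuation of $F_0(z)$ given by total degree. Its residue field is the rational function field over $F_0$ in the ratios of the coordinates of $z$ to a fixed one, say $c$.

The extension $L'/F(X)$ is separable, so its degree is the sum of the products of ramification index and residue degree over the extensions of $v$. Hence we can extend $v$ to $L'$ with residue degree prime to $p$. The elements $b_1,\dots,b_r$ are then $p$-independent in the residue field of $L'$.

By Theorem \ref{Criterion} there is a point $z'$ with coordinates in $K$ such that $P_b(z')=a$. Then $z'-z\in U_b(L')$ has integral coordinates by Lemma \ref{Integral}. As $v(c)<0$, the vectors $z'/c$ and $z/c$ are integral and have the same residue. Let $f$ be a nonzero polynomial over $F_0$ of degree $d$, with top homogeneous part $f_d$. Then $f(z')/c^d$ has the same residue as $f_d(z)/c^d$, and this residue is not zero. Thus the coordinates of $z'$ are algebraically independent over $F_0$. It follows that $\trdeg_{F_0}K\geq M+N(r)$, that is, $\trdeg_FK\geq N(r)$.

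Since $F(X)$ splits $\alpha$, this proves $\cdim(\alpha;p)\geq N(r)$. Theorem \ref{Main} gives $\cdim(\alpha)\leq N(r)$.
\end{proof}

The field in Proposition \ref{Generic} has $p$-rank larger than $r$. Adjoining all $p$-power roots of the $a_I$ corrects this.

\begin{thm}\label{Sharp}
Let $r\geq n\geq1$. The maximum of $\cdim(\alpha)$, taken over all fields $F$ of characteristic $p$ and $p$-rank $r$ and all $\alpha\in\H^{n+1}_p(F)$, is
$$(p^r-1)\binom{r-1}{n-1}.$$
The same holds for $\cdim(\alpha;p)$, and for the least dimension of a generic splitting variety of $\alpha$.
\end{thm}

\begin{proof}
By Corollary \ref{Upper} it is enough to find a class of canonical $p$-dimension at least $N(r)$ over a field of $p$-rank $r$. Take $\alpha$ and $X$ as in Proposition \ref{Generic}, with $k=\Fp$. Put $a^{(j)}=\sum a_I^{1/p^j}\varepsilon_I$, $F_j=\Fp(a^{(j)},b)$ and $F_\infty=\bigcup_jF_j$. The field $F_\infty$ is rational in $b_1,\dots,b_r$ over a perfect field, so its $p$-rank is $r$. We have
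$$a-a^{(j)}=(\Phi-1)(a^{(1)}+\dots+a^{(j)}).$$
Hence $\alpha_{F_j}=\langle a^{(j)},b\rangle$, and a translation identifies $X_{F_j}$ with $X_{a^{(j)},b}$. So Proposition \ref{Generic} applies over each $F_j$.

The field $L=F_\infty(X)=\bigcup_jF_j(X)$ splits $\alpha$. Let $L'=L(\gamma)$ be a finite extension of degree prime to $p$, and let $F_\infty\subseteq K\subseteq L'$ split $\alpha$. Choose $z'\in X(K)$. For large $j$, the minimal polynomial of $\gamma$ over $L$ has its coefficients in $F_j(X)$, and $z'$ has its coordinates in $F_j(X)(\gamma)$. The latter field has degree $[L':L]$ over $F_j(X)$, and its subfield $F_j(z')$ splits $\alpha$. Therefore $\trdeg_{F_j}F_j(z')\geq N(r)$. Since $F_\infty/F_j$ is algebraic, $\trdeg_{F_\infty}K\geq N(r)$.
\end{proof}

For $n=1$ the number in Theorem \ref{Sharp} is $p^r-1$, the dimension of the Severi-Brauer variety of an algebra of degree $p^r$. For $n=r$ it is $p^n-1$, the dimension of a norm variety. We do not claim that the bounds $D_m(r)$ are optimal for $m\geq2$.

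\section{Symbol Length of Classes of Lower Exponent}

A class in $\H^{n+1}_{p^m}(F)$ killed by $p^{m-1}$ comes from $\H^{n+1}_{p^{m-1}}(F)$, and one may ask how many symbols it needs there. Theorem \ref{Criterion} gives a bound which does not depend on $F$ or $m$.

\begin{thm}\label{Length}
Let $m\geq2$, and let $\alpha\in\H^{n+1}_{p^m}(F)$ be a sum of symbols whose slots are among $r\geq n$ elements of $F^\times$. If $p^{m-1}\alpha=0$, then $\alpha=\Shift(\alpha')$ for a class $\alpha'\in\H^{n+1}_{p^{m-1}}(F)$ of symbol length at most
$$\binom rn+(p^r-1)\binom{r-1}{n-1}.$$
In particular, this applies to every sum of $\ell$ symbols killed by $p^{m-1}$, with $r=n\ell$.
\end{thm}

\begin{proof}
Write $\alpha=\langle a,b\rangle$. From $p=V\Phi$ we get $p^{m-1}\alpha=\Shift^{m-1}(\Exp\alpha)$. By Theorem \ref{Exact} it follows that $\langle\bar a,b\rangle=\Exp\alpha=0$. Theorem \ref{Criterion} gives a solution of $P_b(x,y)=\bar a$ over $F$. Now apply Lemma \ref{Lowering} with $R=F$, letting the $w_\nu$ run over the nonzero coordinates of $y$. The class $\langle a',b\rangle$ is a sum of $\binom rn$ symbols, and there are at most $N(r)$ further symbols.
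\end{proof}

\begin{rem}
The cases $r=n$ and $n=1$ give the bounds $p^n$ and $p^r+r-1$ of \cite[Theorems 3.2 and 4.1]{CKM}. For $n\geq2$, the only longer sums treated in that paper are sums of two symbols with $p=2$. In that case the bound $(2n+1)2^n$ of \cite[Theorem 5.3]{CKM} is smaller than ours.
\end{rem}

\section*{Appendix -- Characteristic Zero}

Proposition \ref{Generic} also limits how small a generic splitting variety can be in characteristic zero. Let $\zeta$ be a primitive $p$th root of unity, which we use to identify $\mu_p$ with $\Z/p$. Let $F=\mathbb{Q}(\zeta)(a,b)$ be the rational function field in $b_1,\dots,b_r$ and $a_I$, $|I|=n$, and consider
$$\alpha=\sum_{I=\{i_1<\dots<i_n\}}(a_I)\cup(b_{i_1})\cup\dots\cup(b_{i_n})\in\H^{n+1}(F,\Z/p).$$

We use the following theorem of Kato \cite[Theorem 3]{Kato}. Let $K$ be a complete discretely valued field of characteristic zero with residue field $\kappa$ of characteristic $p$. Then there is an injective homomorphism
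$$\iota_K:\H^{n+1}_p(\kappa)\to\H^{n+1}(K,\mu_p^{\otimes n}),\qquad \bar c\otimes\bar u_1\otimes\dots\otimes\bar u_n\mapsto\chi_{\bar c}\cup(u_1)\cup\dots\cup(u_n).$$
Here the $u_i$ are units, bars denote residues, and $\chi_{\bar c}$ is the unramified character attached to the equation $T^p-T=\bar c$.

\begin{thmA}
We have $\cdim(\alpha;p)\geq(p^r-1)\binom{r-1}{n-1}$. Hence every generic or $p$-generic splitting variety of $\alpha$ has at least this dimension.
\end{thmA}

\begin{proof}
Put $\lambda=\zeta-1$ and write $a_I=1+\lambda^pc_I$. Give $F=\mathbb{Q}(\zeta)(c,b)$ the Gauss extension of the $\lambda$-adic valuation. Its residue field is the rational function field $\bar F=\Fp(\bar c,\bar b)$. Put $\bar\alpha=\langle\bar c,\bar b\rangle\in\H^{n+1}_p(\bar F)$ and $X=X_{\bar c,\bar b}$.

Let $K$ be any complete discretely valued extension of the valued field $F$, with residue field $\kappa$. The substitution $t=1+\lambda T$ turns $t^p=a_I$ into a monic integral equation for $T$. Its reduction is $T^p-T=\bar c_I$, because $p/\lambda^{p-1}\equiv-1\pmod\lambda$, and multiplying $t$ by $\zeta$ adds $1$ to the residue of $T$. Hence $(a_I)=\chi_{\bar c_I}$ over $K$, and $\alpha_K=\iota_K(\bar\alpha_\kappa)$. Thus $K$ splits $\alpha$ if and only if $\kappa$ splits $\bar\alpha$.

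The field $\bar F(X)$ is a finite separable extension of a rational function field over $\bar F$. By taking a Gauss extension, completing, and passing to an unramified extension, we obtain a complete discretely valued extension $L$ of $F$ with residue field $\bar F(X)$. It splits $\alpha$.

Let $L'/L$ be finite of degree prime to $p$. Its residue degree is also prime to $p$. Let $F\subseteq K\subseteq L'$ split $\alpha$, and let $\kappa$ be the residue field of $K$. Applying the second paragraph to the completion of $K$, we see that $\kappa$ splits $\bar\alpha$. By Proposition \ref{Generic},
$$\trdeg_FK\geq\trdeg_{\bar F}\kappa\geq N(r).\qedhere$$
\end{proof}

For $r=n$ and for $n=1$ this agrees with the known values for a nonzero symbol \cite{KM13} and for a division algebra of degree $p^r$ (see \cite{Mer}).

\end{document}
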